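\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thmm}{Theorem}
\newtheorem{co}[thmm]{Corollary}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\h}{\mathfrak h}
\newcommand{\one}{\mathbf 1}
\newcommand{\ct}{\tilde c}
\newcommand{\Vb}{\overline V}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\End}{End}

\begin{document}

\begin{center}
{\Large\bf The Lie Rank and the Effective Central Charge:\\[2pt]
a Short Proof of Theorems of Dong and Mason}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of three theorems of Dong and Mason on a strongly
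rational vertex operator algebra: the weight one Lie algebra is reductive
and acts completely reducibly on modules, its rank is at most the effective
central charge, and equality characterizes the lattice theories. The main
new ingredient is the inequality $\dim C_{\le 4n}\ge(\dim C_{\le n})^2$ for
graded vertex subalgebras $C$, which follows from a single commutator.
\end{abstract}

\section{Introduction}

This paper concerns three numbers attached to a strongly rational vertex
operator algebra $V$: its central charge $c$, its effective central charge
and its Lie rank. \emph{Strongly rational} means that $V$ is rational,
$C_2$-cofinite and of \emph{strong CFT type}, that is,
$V=\C\one\oplus V_1\oplus V_2\oplus\cdots$ with $L(1)V_1=0$. Let
$V=M^1,\dots,M^r$ be the simple $V$-modules and $\lambda_1,\dots,\lambda_r$
their lowest weights. These weights and $c$ are rational \cite{DLM2}, and
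the \emph{effective central charge} is
\[
\ct=c-24\min_j\lambda_j .
\]
The space $V_1$ is a Lie algebra under $[u,v]=u_0v$, and it acts on
$V$-modules by zero modes. We shall prove the following results of Dong and
Mason \cite{DM2}. In all of them $V$ is strongly rational.

\begin{thmm}\label{t1}
The Lie algebra $V_1$ is reductive, and its action on every $V$-module is
completely reducible.
\end{thmm}

The \emph{Lie rank} $l$ of $V$ is the dimension of a Cartan subalgebra of
$V_1$.

\begin{thmm}\label{t2}
We have $l\le\ct$.
\end{thmm}

\begin{thmm}\label{t3}
These three conditions are equivalent:
{\rm(i)} $\ct=l=c$; {\rm(ii)} $\ct=l$; {\rm(iii)} $V\cong V_L$ for a
positive-definite even lattice $L$.
\end{thmm}

The 2002 preprint of \cite{DM2} proves that (i) and (iii) are equivalent and
predicts that (ii) is enough. Mason \cite[Theorem 7]{M} later treated the
whole range $\ct<l+1$. Our argument covers (ii) at no extra cost. Since
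$V_L$ is holomorphic exactly when $L$ is unimodular \cite{D}, we obtain

\begin{co}
If $V\ne\C\one$ then $\ct>0$. If $V$ is holomorphic, then $l=c$ if and only
if $V\cong V_L$ with $L$ positive-definite, even and unimodular.
\end{co}

The original proofs of Theorems \ref{t2} and \ref{t3} use the Knopp--Mason
estimate for vector-valued modular forms \cite{KM}, the structure theory of
Virasoro Verma modules, the fusion rules of Heisenberg modules, and a
uniqueness theorem for simple current extensions. We need none of these.
An elementary inequality (Proposition \ref{inj}) shows that every nontrivial
graded vertex subalgebra of $V$ grows at least like $e^{\delta\sqrt n}$.
Applying it to the commutant of a Cartan subalgebra, we get the bound on $l$
and the case of equality together. For reductivity we keep the argument of
Dong and Mason, which rests on the transformation law of $E_2$.

The second assertion of Theorem \ref{t1} has a longer history. Mason
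\cite[Section 7]{M} points out that its proof in \cite{DM2} is incomplete.
He sketches an argument using algebraic groups and asks for one that avoids
them. The sketch needs the subgroup of ${\rm Aut}(V)$ generated by the
center of $V_1$ to be algebraic, which is not a formal consequence of the
algebraicity of ${\rm Aut}(V)$ \cite{DG}. It does follow from Han's recent
theorem that all derivations of $V$ are inner \cite{H2}. (The earlier
preprint \cite{H1} states this without $C_2$-cofiniteness, but we have not
been able to justify its final interchange of a limit and an infinite sum.)
So the complete proof of Theorems \ref{t1}--\ref{t3} with which ours should
be compared is \cite{DM2} together with \cite{H2}.

We prove the required case of Han's theorem here, and use no algebraic
groups. The plan is Han's: build a linear functional from twisted traces,
then extract a weight one vector from it. Our first step is a shortened
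form of \cite[Section 3]{H2}. In the second, the calculus of deformed Zhu
products in \cite[Section 4]{H2} is replaced by one commutator identity and
an integration by parts.

Section 2 contains the growth inequality, and Section 3 what we need from
Zhu's theory. Reductivity and Theorem \ref{t2} are proved in Section 4,
complete reducibility in Section 5, and Theorem \ref{t3} in Section 6.
No other section depends on Section 5.

\section{Vertex operator algebras of strong CFT type}

From now on $V$ is strongly rational. We write $T=L(-1)$,
$V_{\le n}=\bigoplus_{m\le n}V_m$ and $\Vb=\prod_nV_n$. Modes act on $\Vb$
componentwise.

We recall some standard facts. The adjoint module is a direct sum of simple
modules, one of which contains $\one$, so $V$ is simple. It therefore has a
non-degenerate symmetric invariant form with $\la\one,\one\ra=-1$
\cite{FHL,Li1}. Invariance means that
\begin{equation}\label{adj}
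\la v_ja,b\ra=(-1)^n\sum_{i\ge0}\frac1{i!}
\la a,(L(1)^iv)_{2n-2-j-i}\,b\ra\qquad(v\in V_n).
\end{equation}
For $u,v\in V_1$ and $n\ge0$ we have $u_1v=\la u,v\ra\one$ and
$u_n\omega=\delta_{n,1}u$. The representation theory of $\mathfrak{sl}_2$
gives (cf.\ \cite[Lemma 3.3]{DLMM})
\begin{equation}\label{qp}
V=\ker L(1)\oplus TV .
\end{equation}
For a polynomial $h$ put $v(h)=\Res_zh(z)Y(v,z)$ and $h^{[j]}=h^{(j)}/j!$.
The commutator formula then reads
\begin{equation}\label{comm}
[v(h),Y(a,w)]=\sum_{j\ge0}h^{[j]}(w)\,Y(v_ja,w).
\end{equation}

It is known that $a\otimes b\mapsto Y(a,z)b$ is injective for simple $V$
(see \cite{DM1,Li3}). Here is a quantitative version.

\begin{prop}\label{inj}
The linear map $V_{\le n}\otimes V_{\le n}\to V_{\le4n}$ which sends
$a\otimes b$ to the part of $Y(a,1)b\in\Vb$ of weight at most $4n$ is
injective.
\end{prop}

\begin{proof}
Write a nonzero tensor as $\sum_ia^i\otimes b^i$ with the $b^i$ linearly
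independent, and put $\xi=\sum_iY(a^i,1)b^i$. Let $m\le n$ be the highest
weight occurring in the $a^i$. If $m=0$, then $\xi$ is a nonzero element of
$V_{\le n}$, so assume $m\ge1$.

Some $a^i$ pairs nontrivially with $V_m$. By (\ref{adj}) with $j=-1$ and
$a=\one$, there is thus a vector $v$ of some weight $k\le m$ such that the
scalars $\kappa_i$ defined by $v_{k+m-1}a^i=\kappa_i\one$ are not all zero.
For reasons of weight, $v_ja^i=0$ for $j\ge k+m$ and $v_jb^i=0$ for
$j\ge k+n$. Take
\[
h(z)=z^{k+n}(z-1)^{k+m-1}.
\]
Then $v(h)b^i=0$, and $[v(h),Y(a^i,1)]=\kappa_i$ by (\ref{comm}). Hence
$v(h)\xi=\sum_i\kappa_ib^i$ is a nonzero element of $V_{\le n}$. As $v(h)$
lowers weights by at most $k+m+n\le3n$, the vector $\xi$ has a nonzero
component of weight at most $4n$.
\end{proof}

For a graded subspace $C\subseteq V$ containing $\one$, define
\[
\gamma(C)=\limsup_{t\to0^+}\ t\log\sum_n(\dim C_n)e^{-nt}\ \ge0 .
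\]

\begin{coro}\label{growth}
If $C\ne\C\one$ is a graded vertex subalgebra of $V$, then $\gamma(C)>0$.
\end{coro}

\begin{proof}
Proposition \ref{inj} gives $\dim C_{\le4n}\ge(\dim C_{\le n})^2$ for all
$n$. Fix $n$ with $\dim C_{\le n}\ge2$. Then $\dim C_{\le4^kn}\ge2^{2^k}$
for all $k$. At $t=2^{-k}/(2n)$, the expression defining $\gamma(C)$ is
therefore at least $t(2^k\log2-4^knt)=(\log2-\frac12)/(2n)>0$.
\end{proof}

\section{Trace functions and modular forms}

Let $q=e^{2\pi i\tau}$, with $\tau$ in the upper half-plane. Put
$o(v)=v_{\wt v-1}$ for homogeneous $v$, extend linearly, and set
\[
Z_j(v,\tau)=\tr_{M^j}o(v)q^{L(0)-c/24}.
\]
We use Zhu's vertex operators
$Y[a,x]=Y(e^{xL(0)}a,e^x-1)=\sum_na[n]x^{-n-1}$ and their grading operator
$L[0]$. Elements of $V_1$ have $L[0]$-weight $1$. By Zhu's theorem
\cite{Z,DLM2}, the series $Z_j(v,\tau)$ converge to holomorphic functions,
and there are constants $s_j$ such that
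\begin{equation}\label{mod}
Z_1(v,\tau)=\sum_js_jZ_j(\tau^{-L[0]}v,-1/\tau)\qquad(v\in V).
\end{equation}
The first consequence is Cardy's high temperature estimate \cite{C}.

\begin{lem}\label{cardy}
We have $\gamma(V)\le\pi^2\ct/6$.
\end{lem}

\begin{proof}
Take $v=\one$ and $\tau=it/2\pi$ in (\ref{mod}). The left side is
$e^{ct/24}\sum_n(\dim V_n)e^{-nt}$. Each term on the right is a convergent
series in $e^{-4\pi^2/t}$ with exponents at least $-\ct/24$, so it is
$O(e^{\pi^2\ct/6t})$ as $t\to0^+$.
\end{proof}

The Eisenstein series
$E_{2k}(\tau)=-\frac{B_{2k}}{(2k)!}+\frac2{(2k-1)!}\sum_{n\ge1}\sigma_{2k-1}(n)q^n$
satisfy
\begin{equation}\label{eis}
E_{2k}(-1/\tau)=\tau^{2k}E_{2k}(\tau)-\delta_{k,1}\frac{\tau}{2\pi i}.
\end{equation}
The idea of the next proof is taken from \cite[Section 4]{DM2}.

\begin{lem}\label{killing}
Let $u,v\in V_1$. If $\tr_{V_n}u_0v_0=0$ for all $n$, then $\la u,v\ra=0$.
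\end{lem}

\begin{proof}
For weight one states, Zhu's recursion \cite[Section 4.3]{Z} says that
\[
F_j(\tau):=\tr_{M^j}u_0v_0q^{L(0)-c/24}
=Z_j(u[-1]v,\tau)-\la u,v\ra E_2(\tau)Z_j(\one,\tau).
\]
Put $A=\sum_js_jF_j$ and $B=\sum_js_jZ_j(\one,\cdot)$. By (\ref{mod}) and
(\ref{eis}),
\[
0=F_1(-1/\tau)=\tau^2A(\tau)+\frac{\tau}{2\pi i}\la u,v\ra B(\tau).
\]
Since $c$ and the $\lambda_j$ are rational, $A$ and $B$ have a common
positive integer period. Then $\tau A(\tau)$ has this period too, which
forces $A=0$. As $B(\tau)=Z_1(\one,-1/\tau)$ is not identically zero,
$\la u,v\ra=0$.
\end{proof}

\section{Reductivity and the bound on the Lie rank}

Let $\mathfrak r$ be the solvable radical of $V_1$. By Lie's theorem, any
$u\in[V_1,\mathfrak r]$ annihilates every composition factor of the
$V_1$-module $V_n$. So $\tr_{V_n}u_0v_0=0$ for all $n$ and all $v\in V_1$,
and $u=0$ by Lemma \ref{killing}. Thus $\mathfrak r$ is central, and $V_1$
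is reductive. This is the first assertion of Theorem \ref{t1}.

Fix a Cartan subalgebra $\h$ of $V_1$. It is orthogonal to the root spaces,
so the form is non-degenerate on it. Let $u^1,\dots,u^l$ be an orthonormal
basis. Then $\h$ generates a Heisenberg vertex operator algebra $M(1)$ with
conformal vector $\omega'=\frac12\sum_i(u^i_{-1})^2\one$, and by
\cite[Theorem 1.7.3]{FLM}
\begin{equation}\label{svn}
V=M(1)\otimes\Omega,\qquad
\Omega=\{v\in V\mid u_nv=0\text{ for }u\in\h,\ n>0\}.
\end{equation}
Theorem \ref{t2} is contained in the following result.

\begin{prop}\label{bound}
We have $l\le\ct$, and if $l=\ct$ then $\omega=\omega'$.
\end{prop}

\begin{proof}
The commutant $C=\{v\mid u_nv=0\text{ for }u\in\h,\ n\ge0\}$ is a graded
vertex subalgebra of $V$ lying in $\Omega$. It contains $\omega-\omega'$,
because $u_n\omega=\delta_{n,1}u=u_n\omega'$ for $n\ge0$. The graded
dimension of $M(1)$ is $\prod_{n\ge1}(1-q^n)^{-l}$, and the Riemann sums
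$-t\sum_{n\ge1}\log(1-e^{-nt})$ tend to $\pi^2/6$ as $t\to0^+$. So
(\ref{svn}) and Lemma \ref{cardy} give
\[
\pi^2l/6+\gamma(C)\le\gamma(V)\le\pi^2\ct/6 .
\]
Hence $l\le\ct$. If $l=\ct$, then $C=\C\one$ by Corollary \ref{growth}, and
the weight two vector $\omega-\omega'$ is zero.
\end{proof}

\section{Derivations and complete reducibility}

The rest of Theorem \ref{t1} follows from a case of Han's theorem
\cite{H2}, which we prove below.

\begin{prop}\label{inner}
Suppose that $V$ and the other $M^j$ carry weight-preserving operators, all
denoted by $D$, such that $D\omega=0$ and $[D,Y(a,z)]=Y(Da,z)$ for $a\in V$.
Then there is $J\in V_1$ with $D=J_0$ on $V$.
\end{prop}

\begin{proof}[Completion of the proof of Theorem \ref{t1}]
Let $u$ be central in $V_1$, and let $D$ be the nilpotent part of $u_0$ on
each weight space of each $M^j$. The identity $[u_0,Y(a,z)]=Y(u_0a,z)$ shows
that generalized eigenvalues of $u_0$ add under vertex operators. So the
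semisimple part of $u_0$ satisfies the same identity, and hence so does $D$.
Also $D\omega=0$, since $u_0\omega=0$. Thus $D=J_0$ on $V$ for some
$J\in V_1$.

On $V_n$ the nilpotent operator $J_0$ is a polynomial in $u_0$, so it
commutes with $v_0$ for every $v\in V_1$, and $\tr_{V_n}J_0v_0=0$. By Lemma
\ref{killing}, $J=0$. Hence $D$ vanishes on $V$. It is then a module
endomorphism of each $M^j$, and vanishes there by Schur's lemma. The center
of $V_1$ therefore acts semisimply on each $M^j$, and Weyl's theorem shows
that $M^j$ is a completely reducible $V_1$-module. Every $V$-module is a
direct sum of copies of the $M^j$.
\end{proof}

We turn to Proposition \ref{inner}. Note that $D$ commutes with all $L(n)$.
For a Laurent series $f(x)$ put $a[f]=\Res_xf(x)Y[a,x]$. With $X=e^x$, let
\[
P(x,\tau)=\frac1x-\sum_{k\ge1}E_{2k}(\tau)x^{2k-1}
=\frac12\,\frac{X+1}{X-1}-\sum_{m\ge1}\frac{q^m}{1-q^m}(X^m-X^{-m}).
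\]
This is the Weierstrass zeta function up to a linear term. The second
expression shows that $X\mapsto qX$ takes $P$ to $P-1$. The first, with
(\ref{eis}), gives
\begin{equation}\label{PS}
P(x/\tau,-1/\tau)=\tau P(x,\tau)+\frac{x}{2\pi i}.
\end{equation}
Let $\mathcal E=\{1,P',P'',\dots\}$, with derivatives taken in $x$. These
functions are invariant under $X\mapsto qX$. The next lemma is the trace
computation of \cite[Section 3]{H2}, a twisted form of Zhu's recursion.

\begin{lem}\label{twisted}
For $a,b\in V$ and $f\in\mathcal E$ we have, as formal $q$-series,
\[
Z_j(a[f]b,\tau)=0,\qquad
\tr_{M^j}D\,o(a[f]b)\,q^{L(0)-c/24}=Z_j((Da)[Pf]b,\tau).
\]
\end{lem}

\begin{proof}
Write ${\rm Tr}\,A=\tr_{M^j}Aq^{L(0)-c/24}$, and let $a\{m\}$ be the mode of
$a$ that lowers weights by $m$. Let $h$ be $f$ or $Pf$, with Laurent
expansions $\sum h^+_mX^m$ on $1<|X|<|q|^{-1}$ and $\sum h^-_mX^m$ on
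$|q|<|X|<1$. The coefficient of each power of $q$ in $h$ is a rational
function of $X$ with poles only at $0,1,\infty$. Applying the Jacobi
identity to these coefficients gives
\[
o(a[h]b)=\sum_m\bigl(h^+_m\,a\{m\}b\{-m\}-h^-_m\,b\{-m\}a\{m\}\bigr).
\]
If $A$ preserves weights, cyclicity of the trace now yields
\[
{\rm Tr}\,A\,o(a[h]b)=\sum_m\bigl(h^+_m\,{\rm Tr}\,A\,a\{m\}b\{-m\}
-q^mh^-_m\,{\rm Tr}\,a\{m\}A\,b\{-m\}\bigr),
\]
where finitely many $m$ contribute to each power of $q$. The behavior of
$f$ and $P$ under $X\mapsto qX$ says that $q^mf^-_m=f^+_m$ and
$q^m(Pf)^-_m=(Pf)^+_m-f^+_m$. Taking $A=1$ and $h=f$ gives the first
identity. Taking $A=D$, $h=f$, and then $A=1$, $h=Pf$ with $Da$ in place of
$a$, we find that both sides of the second identity equal
$\sum_mf^+_m\,{\rm Tr}\,(Da)\{m\}b\{-m\}$.
\end{proof}

Let $\chi(v)=-\la\one,v\ra$ be the coefficient of $\one$ in $v$. It is also
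the constant term of $q^{c/24}Z_1(v,\tau)$.

\begin{lem}\label{psi}
There is a linear functional $\psi$ on $V$ such that
$\psi(a[f]b)=\chi((Da)[xf]b)$ for all $a,b\in V$ and
$f\in X(X-1)^{-2}\,\C[(X-1)^{-1}]$.
\end{lem}

\begin{proof}
The field $K$ of meromorphic functions on $|q|<1$ lies both in $\C((q))$ and
in the field $\mathcal M$ of meromorphic functions on the upper half-plane.
If a system of linear equations over $K$ has a solution in an extension
field, a $K$-linear projection onto $K$ gives a solution in $K$. So such a
system is solvable in $\C((q))$ if and only if it is solvable in
$\mathcal M$. Both the $E_{2k}$ and the values of
$\hat Z_j=q^{c/24-\lambda_j}Z_j$ lie in $K\cap\C[[q]]$. Below, linear maps
from $V$ to a field are extended linearly over that field.

By this remark and Lemma \ref{twisted}, there are linear maps
$G_j:V\to\mathcal M$ with
$G_j(a[f]b,\tau)=Z_j((Da)[Pf]b,\tau)$ for $f\in\mathcal E$. Define
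\[
\Theta(v,\tau)=2\pi i\Bigl(\sum_js_jG_j(\tau^{-L[0]}v,-1/\tau)
-\tau G_1(v,\tau)\Bigr).
\]
Conjugation by $\tau^{-L[0]}$ takes $Y[a,x]$ to $Y[\tau^{-L[0]}a,x/\tau]$.
By (\ref{PS}), each $f\in\mathcal E$ is an $\mathcal M$-linear combination
of the functions $g(x/\tau,-1/\tau)$ with $g\in\mathcal E$. So by
(\ref{mod}), for $v=a[f]b$ the sum over $j$ equals
$Z_1((Da)[P(x/\tau,-1/\tau)f]b,\tau)$. Using (\ref{PS}) again, we get
$\Theta(a[f]b,\tau)=Z_1((Da)[xf]b,\tau)$. Multiply by $q^{c/24}$ and return
to $\C((q))$. This gives a linear map $\theta:V\to\C((q))$ with
\begin{equation}\label{theta}
\theta(a[f]b)=\hat Z_1((Da)[xf]b)\in\C[[q]]\qquad(f\in\mathcal E).
\end{equation}

It remains to remove the poles of $\theta$. At $q=0$ we have
$-P'=X(X-1)^{-2}$, so the vectors $a[P']b$ specialize to a spanning set of
Zhu's subspace $O(V)$. Recall that $o$ identifies $V/O(V)$ with
$\bigoplus_j\End M^j_{\lambda_j}$, and that $o(a[f]b)=[o(a),o(b)]$ for $f=1$
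\cite{Z,DLM1}. Choose $e_1,\dots,e_r\in V$ such that $o(e_i)$ has trace
$\delta_{ij}$ on $M^j_{\lambda_j}$. Since traceless matrices are sums of
commutators, $V$ is spanned by the $e_i$ and the values at $q=0$ of the
$a[f]b$, $f\in\mathcal E$.

The matrix $(\hat Z_j(e_i))$ is invertible, and $\hat Z_j(a[f]b)=0$. After
subtracting a $\C((q))$-linear combination of the $\hat Z_j$ from $\theta$,
we may thus assume $\theta(e_i)=0$ for all $i$. For homogeneous $a$ and $b$,
the vector $-a[P']b$ equals $a_{-2}b$ plus a $\C[[q]]$-linear combination of
vectors of lower weight. By $C_2$-cofiniteness, (\ref{theta}) and induction
on weight, $\theta(V)\subseteq q^{-N}\C[[q]]$ for some $N\ge0$. If $N>0$,
the coefficient of $q^{-N}$ in $\theta$ annihilates the spanning set just
described, and so it is zero. Hence $\theta(V)\subseteq\C[[q]]$.

Let $\psi$ be the constant term of $\theta$. At $q=0$ the functions
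$P',P'',\dots$ span $X(X-1)^{-2}\,\C[(X-1)^{-1}]$, so (\ref{theta}) gives
the assertion.
\end{proof}

We need two general results about modules. First, let $W$ consist of the
$\Phi\in\Vb$ such that for each $a\in V$ we have
$(w+w^2)^NY(a,w)\Phi\in\Vb[[w]]$ for large $N$. Li \cite{Li2} proved that
\[
Y^R(a,w)\Phi=(1+w)^{-N}\bigl((1+w)^NY(a,w)\Phi\bigr),
\]
with $(1+w)^{-N}$ expanded in non-negative powers of $w$, makes $W$ a weak
$V$-module. (This is his $\mathcal D_{P(-1)}(V)$, with $V^*$ identified with
$\Vb$ by the form.) Clearly $V$ is a submodule. Second, for a rational,
$C_2$-cofinite vertex operator algebra of CFT type, every weak module is a
direct sum of simple modules \cite{ABD}. So there is a $V$-module projection
$p:W\to V$.

\begin{proof}[Proof of Proposition \ref{inner}]
Write $\psi=-\la\Psi,\cdot\ra$ with $\Psi\in\Vb$. For homogeneous $a$ and a
polynomial $g$, define elements of $\Vb$ by
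\[
I(a,g)=\int_{-1}^0g(w)\,Y(a,w)\one\,dw,\qquad
\Phi(a,g)=a(g)\Psi-I(Da,g).
\]
Since $(Ta)(g)=-a(g')$, integration by parts gives
\begin{equation}\label{parts}
\Phi(Ta,g)+\Phi(a,g')=-g(0)\,Da\qquad\text{if }g(-1)=0 .
\end{equation}
We claim that
\begin{equation}\label{van}
\Phi(a,g)=0\qquad\text{if }a\in V_n\text{ and }g\in(w+w^2)^n\C[w].
\end{equation}
This is clear for $n=0$. By (\ref{qp}), (\ref{parts}) and induction we may
assume $n\ge1$ and $L(1)a=0$. In the variable $z=X-1$, Lemma \ref{psi} reads
\[
\la\Psi,\Res_zk(z)Y(a,z)b\ra=\la\one,\Res_z\log(1+z)\,k(z)Y(Da,z)b\ra
\]
for $k\in(1+z)^nz^{-2}\C[z^{-1}]$. The polynomials in (\ref{van}) are
exactly the $g(w)=w^{2n-2}k(1/w)$, and (\ref{adj}) turns this identity into
\[
a(g)\Psi=\Res_w\log(1+w^{-1})\,g(w)\,Y(Da,w)\one .
\]
As $\Res_w w^m\log(1+w^{-1})=\int_{-1}^0w^m\,dw$ for $m\ge0$, the claim
follows.

By (\ref{comm}) we have $[b(h),a(g)]=\sum_j(b_ja)(gh^{[j]})$ and
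$b(h)I(a,g)=\sum_jI(b_ja,gh^{[j]})$ for any polynomial $h$. Since
$D(b_ja)=(Db)_ja+b_jDa$, it follows that
\begin{equation}\label{key}
b(h)\Phi(a,g)=a(g)b(h)\Psi+(Db)(h)I(a,g)+\sum_{j\ge0}\Phi(b_ja,gh^{[j]}).
\end{equation}
We use this identity twice.

First let $h$ be divisible by $(w+w^2)^{\wt a+\wt b}$. By (\ref{van}), the
sum in (\ref{key}) vanishes and the first term is $a(g)I(Db,h)$. Put
$d=Db$. Skew-symmetry gives
$a_jd=-\sum_i(-1)^{i+j}T^id_{i+j}a/i!$, and we may integrate by parts
without boundary terms to get
\[
a(g)I(d,h)=\sum_jI(a_jd,hg^{[j]})
=-\sum_{i,j}(-1)^jI\bigl(d_{i+j}a,(hg^{[j]})^{[i]}\bigr)=-d(h)I(a,g).
\]
The last step uses $\sum_{i+j=m}(-1)^j(hg^{[j]})^{[i]}=gh^{[m]}$, which
follows from Taylor's formula. So $b(h)\Phi(a,g)=0$ for all such $h$. This
proves that $\Phi(a,g)\in W$.

Next choose $g$ with $g\equiv1\pmod{w^N}$ and $g\equiv0\pmod{(1+w)^N}$. By
(\ref{van}), the vector $\Phi_a=\Phi(a,g)\in W$ depends on neither $g$ nor
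$N$ once $N\ge\wt a$. On any given element of $W$, the operator $a(g)$
agrees with $a^R_0=\Res_wY^R(a,w)$ for large $N$. Now take $b=\omega$ and
$h=g$ in (\ref{key}), with $N$ large. The middle term is zero because
$D\omega=0$. By (\ref{van}) and (\ref{parts}), the sum reduces to
$\Phi(Ta,g^2)=-Da$. Thus
\[
Da=a^R_0\,\Phi_\omega-\omega^R_0\,\Phi_a\qquad\text{in }W.
\]
Let $-J$ be the weight one component of $p(\Phi_\omega)$. Applying $p$,
taking the component of weight $\wt a$ and using skew-symmetry, we find
$Da\equiv-a_0J\equiv J_0a\pmod{TV}$. So $D-J_0$ maps $V$ into $TV$. It
commutes with $L(1)$, so it vanishes on $\ker L(1)$ by (\ref{qp}). It also
commutes with $T$, so it vanishes on $V$.
\end{proof}

\section{Proof of Theorem 3}

For $V_L$, both $c$ and $l$ equal the rank of $L$, and all simple modules
have non-negative weights \cite{FLM,D}. So (iii) implies (i), and (i)
trivially implies (ii). Assume (ii). Then $\omega=\omega'$ by Proposition
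\ref{bound}. We recover the lattice by the standard method of removing the
Heisenberg factors from the vertex operators (cf.\ \cite{D}, \cite{LX} and
\cite[Section 5.4]{K}).

For $\alpha\in\h$, let $V(\alpha)=M(1)\otimes\Omega(\alpha)$ be the
generalized eigenspace on which each $u_0$, $u\in\h$, has eigenvalue
$\la u,\alpha\ra$. Put $L=\{\alpha\mid V(\alpha)\ne0\}$. On $\Omega$ we have
$L(0)=\frac12\sum_i(u^i_0)^2$, so
$\Omega(\alpha)\subseteq V_{\la\alpha,\alpha\ra/2}$. Hence $V(0)=M(1)$, and
$\la\alpha,\alpha\ra$ is a positive even integer for $0\ne\alpha\in L$.

For $\alpha\in L$ choose a common eigenvector $e^\alpha\in\Omega(\alpha)$ of
$\h$, with $e^0=\one$. As $V$ is simple, it is spanned by the vectors
$v_ne^\alpha$ with $v\in V$ and $n\in\Z$ \cite[Proposition 4.5.6]{LL}. The
component $V(0)$ of this span shows that $-\alpha\in L$. The component
$V(\alpha)$ shows that $V(\alpha)=M(1)\otimes e^\alpha$, that is,
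$\Omega(\alpha)=\C e^\alpha$.

Put $E^\pm(\alpha,z)=\exp\bigl(\mp\sum_{n>0}\alpha_{\pm n}z^{\mp n}/n\bigr)$.
Since $[u_n,Y(e^\alpha,z)]=\la u,\alpha\ra z^nY(e^\alpha,z)$ for $u\in\h$,
the series $E^-(\alpha,z)^{-1}Y(e^\alpha,z)E^+(\alpha,z)^{-1}$ commutes with
$u_n$ for $n\ne0$. Its coefficients therefore map $e^\beta$ into
$\Omega(\alpha+\beta)$. By Proposition \ref{inj} they do not all annihilate
$e^\beta$, and by comparing weights only the coefficient of
$z^{\la\alpha,\beta\ra}$ can contribute. So $L$ is a group, the form is
integral on $L$, and
\begin{equation}\label{vo}
Y(e^\alpha,z)=E^-(\alpha,z)E^+(\alpha,z)\,e_\alpha z^{\alpha_0},\qquad
e_\alpha e^\beta=\varepsilon(\alpha,\beta)e^{\alpha+\beta},
\end{equation}
where $e_\alpha$ acts on the factor $\Omega$,
$\varepsilon(\alpha,\beta)\in\C^*$ and $e_\alpha\one=e^\alpha$.

If $u\in\h$ is orthogonal to $L$, then $u_0$ is nilpotent on each $V_n$ and
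commutes with $v_0$ for $v\in\h$. Lemma \ref{killing} gives
$\la u,\h\ra=0$, so $u=0$. Thus $L$ contains a basis of $\h$, and by
integrality it lies in the $\Z$-span of the dual basis. Hence $L$ is a
positive-definite even lattice of rank $l$.

Finally, we have
$E^+(\alpha,z)E^-(\beta,w)=(1-w/z)^{\la\alpha,\beta\ra}E^-(\beta,w)E^+(\alpha,z)$,
so locality of the fields (\ref{vo}) gives
$e_\alpha e_\beta=(-1)^{\la\alpha,\beta\ra}e_\beta e_\alpha$. The operator
$e_\alpha e_\beta-\varepsilon(\alpha,\beta)e_{\alpha+\beta}$ annihilates
$\one$ and commutes up to sign with every $e_\mu$, $\mu\in L$, so it is
zero. Given a basis $\alpha^1,\dots,\alpha^l$ of $L$, we may therefore
rescale the $e^\alpha$ so that
$e_\alpha=e_{\alpha^1}^{n_1}\cdots e_{\alpha^l}^{n_l}$ for
$\alpha=\sum n_i\alpha^i$. Then $\varepsilon$ is the usual bimultiplicative
sign cocycle of $L$, and (\ref{vo}) is the formula defining the vertex
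operators of $V_L=M(1)\otimes\C[L]$ \cite{FLM}. Since $\h$ and the
$e^\alpha$ generate $V$, and $\omega=\omega'$, we conclude that
$V\cong V_L$. \qed

\end{document}
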